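\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{A Supersymmetric Theory of Flavor with\\ Exact $R$ Parity and a Stable Proton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $R$ parity and proton stability can be exact consequences of gauging a finite flavor group. The deciding quantity is the phase by which the group rotates $\mu^2\det m_\nu$. Cancellation of the $SU(2)$ anomaly forces an unbroken matter parity if and only if this character is not a square, and an unbroken baryon triality if and only if it is not a cube. We construct a renormalizable theory with flavor group $S_4\times Z_3$ in which both are forced, and in which all local and global anomalies cancel. One small parameter controls the fermion mass hierarchies and the scalar degeneracy. The proton and the lightest superpartner are stable to all orders in Planck-suppressed operators, which removes the bound $M_f\lesssim 8\times10^{10}$ GeV on the flavor scale in the $(S_3)^3$ theory of Carone, Hall and Murayama. Neutrino masses point to $M_f\sim10^{13}$ GeV, where the model also generates a $\mu$ term of several TeV.
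\end{abstract}

\section{Introduction}

A flavor symmetry has more work to do in a supersymmetric theory than in the Standard Model. It should account for the small Yukawa couplings, and it should keep squarks and sleptons from mediating large flavor change. A non-Abelian group can do both by placing the light generations in one multiplet \cite{DKL}. Supersymmetry also admits operators of dimension four and five that violate baryon number $B$ and lepton number $L$. Can the same symmetry remove these?

Carone, Hall and Murayama \cite{CHM} showed that it can at the renormalizable level. In their Froggatt--Nielsen \cite{FN} theory, based on $(S_3)^3$, $R$ parity is an accident of the flavor group and the field content. The protection ends with Planck-suppressed operators. If these are present, proton decay requires a flavor scale $M_f\lesssim8\times10^{10}$ GeV, whereas the gauge couplings stay perturbative up to the reduced Planck mass $M_*$ only for $M_f\gtrsim3\times10^{12}$ GeV. The lightest superpartner (LSP) then decays, with an estimated lifetime of tens of seconds. The theory has no neutrino masses, and it allows the $\mu$ term.

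Later work has taken three directions. Other non-Abelian groups suppress the dangerous operators to a finite order \cite{BK,MPV,CGH}. Non-Abelian $R$ symmetries and modular groups have been chosen to contain a desired stabilizing subgroup \cite{CRT,KNOTY}. Finally, a continuous gauge symmetry can leave such a subgroup unbroken.

The last direction is the closest to ours. Dreiner, Luhn, Murayama and Thormeier found the divisibility conditions under which an anomalous flavor $U(1)$ leaves proton hexality, and built models that satisfy them \cite{DLMT}. These models need the Green--Schwarz mechanism, and an Abelian group gives no scalar degeneracy. Lee, Luhn and Matchev obtained trialities from a $U(1)$ that forbids the $\mu$ term \cite{LLM}. Without supersymmetry, Davighi, Greljo and Thomsen showed that a lepton-flavored $U(1)$, broken by Majorana masses, can leave the proton exactly stable \cite{DGT}; see \cite{DGP} for recent developments.

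In this paper we obtain two results. The first is a necessary and sufficient condition, valid for any finite flavor group, for anomaly cancellation to force exact $R$ parity and exact proton stability. It extends the $U(1)$ conditions just mentioned to non-Abelian groups. The second is a complete renormalizable theory that meets the condition, with the same charged heavy fields as Ref.~\cite{CHM}. We know of no earlier theory in which one anomaly-free flavor group yields the mass hierarchies, scalar degeneracy, a stable LSP and a stable proton together.

The condition is derived in Section 2. Section 3 gives the quantum numbers and mass matrices of the model. In Section 4 we derive these matrices from the renormalizable theory and consider Planck-suppressed operators. Section 5 contains our conclusions. Two appendices establish the flavon vacuum and the cancellation of all anomalies.

\section{Baryon and lepton number from the flavor group}

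The generation-independent symmetries that can protect the proton are well known. They are matter parity $M_2$, which is equivalent to $R$ parity, baryon triality $B_3$ \cite{IR}, and their product, proton hexality $P_6$ \cite{DLT}. Usually one selects one of them and builds it into the theory. We ask when the flavor group leaves no choice.

Consider the superpotential
\begin{equation}
W=Y_uQUH_u+Y_dQDH_d+Y_eLEH_d+\tfrac12\kappa\,(LH_u)(LH_u)+\mu H_uH_d ,
\end{equation}
where $\kappa$ is proportional to the neutrino mass matrix. A field rotation $g$ consists of unitary $3\times3$ matrices $\rho_Q,\rho_U,\rho_D,\rho_L,\rho_E$ and two phases $h_u,h_d$. We identify rotations that differ by a hypercharge transformation, and normalize hypercharge as
\[
y(Q,U,D,L,E,H_u,H_d)=(1,-4,2,-3,6,3,-3).
\]
Each rotation induces the linear transformation $\pi(g)$ of the couplings $(Y_u,Y_d,Y_e,\kappa,\mu)$ that keeps $W$ invariant.

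By a flavor group $G_f$ we mean a finite group of such transformations of the couplings. Flavons are Standard Model singlets in representations of $G_f$. The mass textures depend only on $G_f$. The action on the fields is not fixed by $G_f$, since baryon number, for instance, does nothing to the couplings.

To gauge $G_f$ we must choose an anomaly-free group $G$ of field rotations with $\pi(G)=G_f$. We assume that there is no Green--Schwarz mechanism, and that any heavy weak multiplets have $G$-invariant masses, as Froggatt--Nielsen fields do. The $SU(2)$ anomaly then cancels only if \cite{IR,Araki}
\begin{equation}
(\det\rho_Q)^3\,\det\rho_L\;h_uh_d=1
\label{su2}
\end{equation}
for all $g\in G$. We call any $G$ that satisfies (\ref{su2}) and $\pi(G)=G_f$ a \emph{gauging} of $G_f$.

First we find the solutions of (\ref{su2}) with $\pi(g)=1$. A rotation that fixes all possible Yukawa matrices acts on each species by a phase. Use hypercharge to set the phase of $Q$ to one, and write $h_u=h$. Invariance of $\mu$ gives $h_d=h^{-1}$. Invariance of $\kappa$ gives $L$ the phase $sh^{-1}$ with $s=\pm1$, and (\ref{su2}) then says $h^3=s$. Hence $h^6=1$, and the Yukawa couplings fix the remaining phases:
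\begin{equation}
(Q,U,D,L,E,H_u,H_d):\quad(1,\;h^{-1},\;h,\;h^2,\;h^{-1},\;h,\;h^{-1}).
\label{p6}
\end{equation}
This group is $P_6$, as in Ref.~\cite{DLT}. The element $h=-1$ is $M_2$, and $h=e^{2\pi i/3}$ is $B_3$. Every gauging therefore contains a subgroup
\[
X=G\cap P_6,\qquad G/X=G_f,
\]
which no flavon can break.

To determine $X$, define two characters of the group of rotations, both insensitive to hypercharge:
\begin{equation}
\beta=\frac{h_u}{\det\rho_Q},\qquad
\chi=(h_uh_d)^2\,h_u^6\,(\det\rho_L)^2 .
\end{equation}
The polynomial $\mu^2\det\kappa$ is multiplied by $\chi^{-1}$ under $\pi(g)$, so $\chi$ is a character of $G_f$ itself. On the other hand, $\beta=h$ on $P_6$, so $\beta$ distinguishes all six of its elements. Squaring (\ref{su2}) gives
\begin{equation}
\beta^6=\chi .
\label{root}
\end{equation}
Gauging the flavor group thus amounts to taking a sixth root of $\chi$. This leads to our criterion.

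\medskip\noindent
\emph{Every gauging of $G_f$ contains $M_2$ if and only if $\chi$ is not the square of a character of $G_f$. Every gauging contains $B_3$ if and only if $\chi$ is not the cube of a character of $G_f$.}
\medskip

Suppose that a gauging omits $M_2$. Then $X$ has order 1 or 3, so $\beta^3$ is trivial on $X$ and defines a character of $G_f$. By (\ref{root}), $\chi=(\beta^3)^2$ is a square. If a gauging omits $B_3$, then $X$ has order 1 or 2, so $\beta^2$ is a character of $G_f$ and $\chi=(\beta^2)^3$ is a cube.

For the converse, let $\hat G$ be the group of all rotations that satisfy (\ref{su2}) and induce an element of $G_f$. It maps onto $G_f$, because a baryon number rotation adjusts the left side of (\ref{su2}) at will without changing $\pi(g)$. If $\chi=\eta^2$, then $\beta^3/\eta$ takes the values $\pm1$ on $\hat G$ and equals $-1$ on $M_2$. Its kernel is a gauging without $M_2$. If $\chi=\eta^3$, the kernel of $\beta^2/\eta$ is in the same way a gauging without $B_3$. This proves the criterion.

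The subgroup $X$ is the only source of protection that holds to all orders.

\medskip\noindent
\emph{Suppose that the flavon expectation values break $G_f$ completely. A gauge-invariant operator ${\cal O}$ made of light fields is allowed, after some number of flavon insertions, if and only if it is invariant under $X$.}
\medskip

Necessity follows because the flavons are neutral under $X$. For sufficiency we use a standard interpolation argument. The orbit of the vacuum $\langle\varphi\rangle$ consists of $|G_f|$ distinct points, so some polynomial $p(\varphi)$ equals one at $\langle\varphi\rangle$ and vanishes at the others. The sum of the $G$-images of $p(\varphi)\,{\cal O}$ is invariant, and in the vacuum it reduces to $|X|\,{\cal O}$.

The exponents in (\ref{p6}) equal $3L-B+y/3$. If $X=P_6$, every process therefore obeys
\begin{equation}
\Delta B\equiv3\,\Delta L\pmod 6 .
\label{rule}
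\end{equation}
In particular $\Delta B$ is a multiple of three, so the proton cannot decay and neutrons cannot oscillate. If $M_2\notin X$, the operators $LH_u$, $LLE$ and $QLD$ are allowed at some order. If $B_3\notin X$, so are $QQQL$ and $UUDE$.

In the $(S_3)^3$ model, $\det\rho_L=1$ and $h_u=h_d=\pm1$. Hence $\chi=1$ and nothing is forced. Its subgroup $X$ is in fact trivial, which is why proton decay reappears at higher order.

\section{The Model}

We need a group whose character $\chi$ is neither a square nor a cube, and which has multiplets that keep the scalars degenerate. We take
\[
G_f=S_4\times Z_3 ,
\]
whose characters form the group $Z_6$. The fields $Q,U,E$ are assigned to ${\bf2}+{\bf1}$ and the fields $D,L$ to ${\bf3}$, as in $S_4\times SU(5)$ models \cite{S4}.

Our conventions are as follows. On a triplet $\psi_a$, $S_4$ permutes the three components and changes an even number of signs. On a doublet $(K_1,K_2)$, the sign changes act trivially, the cyclic permutation acts as $\diag(\omega,\omega^{-1})$ with $\omega=e^{2\pi i/3}$, and the transposition $\psi_1\leftrightarrow\psi_2$ exchanges the components. Both representations have determinant $\sgn$. The flavons $\phi$ below use the basis of $K$, while $\bar\phi$ and the matter doublets use the dual basis.

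The gauging is
\begin{equation}
G=\tilde S_4\times Z_9,\qquad
\tilde S_4=\{(s,z):\ s\in S_4,\ z^2=\sgn\,s\}.
\end{equation}
A field labeled $({\bf r},n,x)$ transforms under $(s,z)$ as $z^n\,{\bf r}(s)$, and under the generator $c$ of $Z_9$ with the phase $e^{2\pi ix/9}$. The assignments are in Table~\ref{t1}.

\begin{table}[ht]
\centering
\begin{tabular}{cc|cc}
\multicolumn{2}{c|}{Matter}&\multicolumn{2}{c}{Higgs fields and flavons}\\ \hline
$Q_{1,2};\ Q_3$&$({\bf2},1,3);\ ({\bf1},1,0)$&$H_u$&$({\bf1},2,1)$\\
$U_{1,2};\ U_3$&$({\bf2},1,2);\ ({\bf1},1,-1)$&$H_d$&$({\bf1},2,2)$\\
$E_{1,2};\ E_3$&$({\bf2},1,5);\ ({\bf1},1,2)$&$\phi^1,\phi^2$&$({\bf2},0,-3)$\\
$D$&$({\bf3},1,-2)$&$\bar\phi^1,\bar\phi^2$&$({\bf2},0,3)$\\
$L$&$({\bf3},1,-4)$&$\psi^1,\psi^2,\psi^3$&$({\bf3},0,0)$\\
$N_1,N_2$&$({\bf1},1,3)$&$K$&$({\bf2},0,0)$\\
$N'$&$({\bf3},-1,-3)$&&
\end{tabular}
\caption{Quantum numbers under $G$. The fields $N_i$ and $N'$ are right-handed neutrinos.}
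\label{t1}
\end{table}

On $\tilde S_4$, each of the five matrices $\rho$ has determinant $z^3\,\sgn=z$. On $Z_9$, the determinants for $Q,U,D,L$ have charges $6,3,-6,-12$. Condition (\ref{su2}) reads $z^3\cdot z\cdot z^4=1$ and $18-12+3\equiv0\pmod 9$, and is satisfied. Appendix B shows that every other anomaly cancels as well.

The elements that act trivially on the couplings are generated by $(1,-1)=M_2$ and $c^3=B_3$, so that $G/X=S_4\times Z_3$. The character $\chi$ equals $z^2=\sgn$ on $\tilde S_4$, and its $Z_9$ charge is $6+6-24\equiv-3$. It therefore generates the character group $Z_6$, and is neither a square nor a cube. By Section 2, no other choice of phases for the fields can realize this flavor group without $P_6$. The flavons in Table~\ref{t1} are all representations of $G_f$, so (\ref{rule}) is exact.

The model has one small parameter $\epsilon$. It is the ratio of the mass parameters of $\phi,\bar\phi,\psi$ to the scale $M_f$ of $K$ and the Froggatt--Nielsen fields. Let $\Phi_{ia}=\langle\phi^i_a\rangle$ and $\Psi_{ia}=\langle\psi^i_a\rangle$. In Appendix A we show that, for small $\epsilon$ and an open set of order-one couplings, the most general renormalizable flavon superpotential has an isolated vacuum with
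\begin{equation}
\Phi=M_f\,\hat\Phi\;\diag(\epsilon^2,\epsilon),\qquad
\Psi=\epsilon M_f\,\hat\Psi,\qquad
\langle K\rangle\sim\epsilon^2M_f .
\label{vev}
\end{equation}
The matrices $\hat\Phi$ and $\hat\Psi$ are invertible and of order one, and $\langle\bar\phi\rangle$ has the same form as $\Phi$. The second power of $\epsilon$ is generated by the dynamics. This vacuum breaks $G_f$ completely.

Assign to the generations of each species $F$ the factors
\begin{equation}
\epsilon^{Q},\ \epsilon^U,\ \epsilon^E\sim(\epsilon^2,\epsilon,1),\qquad
\epsilon^D,\ \epsilon^L\sim(\epsilon,\epsilon,\epsilon).
\end{equation}
The theory of the next section then gives
\begin{equation}
Y_u\sim\begin{pmatrix}\epsilon^4&\epsilon^3&\epsilon^2\\ \epsilon^3&\epsilon^2&\epsilon\\ \epsilon^2&\epsilon&1\end{pmatrix},\qquad
Y_d,\ Y_e^T\sim\epsilon\begin{pmatrix}\epsilon^2&\epsilon^2&\epsilon^2\\ \epsilon&\epsilon&\epsilon\\ 1&1&1\end{pmatrix},\qquad
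\kappa_{ab}\sim\frac{\epsilon}{M_f}.
\label{tex}
\end{equation}
For $\epsilon\approx0.05$ this is the familiar pattern of hierarchical charged fermions and anarchic neutrinos \cite{HM}. The scalar mass matrices are
\begin{equation}
(m_F^2)_{ab}=m_F^2\,\delta_{ab}+{\cal O}(\tilde m^2\,\epsilon^F_a\epsilon^F_b),
\label{soft}
\end{equation}
where $\tilde m$ is the scale of the soft terms. The first two generations of $Q,U,E$ are nearly degenerate, and so are all three generations of $D$ and $L$. The large lepton mixing angles therefore do not produce large flavor violation among the scalars.

\section{The Froggatt--Nielsen Sector}

We add vector-like pairs $F^H+\bar F^H$ with masses of order $M_f$, listed in Table~\ref{t2}. They fill two ${\bf10}+\overline{\bf10}$ and three ${\bf5}+\overline{\bf5}$ of $SU(5)$, which is the content used in Ref.~\cite{CHM}.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
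&$Q^H$&$U^H$&$E^H$&$D^H$&$L^H$\\ \hline
$({\bf r},n,x)$&$({\bf1},1,0)$&$({\bf1},1,-1)$&$({\bf1},1,2)$&$({\bf1},1,-2)$&$({\bf1},1,-4)$\\
copies&2&2&2&3&3
\end{tabular}
\caption{The heavy fields. Each $\bar F^H$ is in the conjugate representation.}
\label{t2}
\end{table}

Each species now has three $S_4$ singlets with identical charges. We collect them in a vector ${\cal F}$, equal to $(F^H_1,F^H_2,F_3)$ for $F=Q,U,E$ and to $(F^H_1,F^H_2,F^H_3)$ for $F=D,L$. Here $F_3$ is defined as the combination that has no mass term. Apart from terms containing only flavons, the most general renormalizable superpotential is
\begin{align}
W={}&\sum_{F=Q,U,E}\bar F^H\big(M_FF^H+\eta_F\,\phi_aF_a\big)
+\sum_{F=D,L}\bar F^H\big(M_FF^H+\eta_F\,\psi_aF_a\big)\nonumber\\
&+{\cal Q}^Ty^u\,{\cal U}H_u+{\cal Q}^Ty^d\,{\cal D}H_d+{\cal L}^Ty^e\,{\cal E}H_d+N^Ty^\nu{\cal L}H_u\nonumber\\
&+N^T\eta_N\,\psi_aN'_a+\tfrac12\sum_{i,a}\gamma_i\,(\omega^a\phi^i_1-\omega^{-a}\phi^i_2)\,N_a'^{\,2}.
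\label{W}
\end{align}
The couplings $M_F$, $\eta$ and $y$ are arbitrary matrices acting on the copies of each field.

To see that (\ref{W}) is complete, note that $M_2$ requires an even number of matter fields, and that no flavon is an $S_4$ singlet.
\begin{itemize}
\item The terms $H_uH_d$, $N_iN_j$, $N'N'$, $Q_aU_bH_u$ ($a,b\le2$) and $LN'H_u$ have $x\not\equiv0$.
\item The conjugate Yukawa couplings $\bar Q^H\bar U^HH_d$, $\bar Q^H\bar D^HH_u$ and $\bar L^H\bar E^HH_u$ have $x=3$.
\item The term $\bar L^HN_iH_d$ has $n=2$.
\item The $Z_9$ charge allows only $\phi$ in $\bar F^HF_a$ for $F=Q,U,E$, and only $\phi$ in $N'N'$.
\end{itemize}
All other gauge-invariant candidates contain no $S_4$ singlet.

The fields $\bar F^H$ appear linearly in (\ref{W}). Their equations of motion give ${\cal F}=\Xi_F\,(F_1,F_2,F_3)^T$, with
\begin{equation}
\Xi_F=\begin{pmatrix}-M_F^{-1}\eta_F\Phi&0\\0&1\end{pmatrix}\ \ (F=Q,U,E),\qquad
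\Xi_F=-M_F^{-1}\eta_F\Psi\ \ (F=D,L).
\end{equation}
By (\ref{vev}), column $a$ of $\Xi_F$ is of order $\epsilon^F_a$. The Yukawa matrices are
\begin{equation}
Y_u=\Xi_Q^Ty^u\,\Xi_U,\qquad Y_d=\Xi_Q^Ty^d\,\Xi_D,\qquad Y_e=\Xi_L^Ty^e\,\Xi_E .
\label{Y}
\end{equation}
In the neutrino sector, let $M'$ be the diagonal Majorana mass matrix of $N'$ from the last term of (\ref{W}), and let $R=\eta_N\Psi$. Both are of order $\epsilon M_f$. Integrating out $N'$ and then $N$ gives
\begin{equation}
\kappa=\Xi_L^T\,y^{\nu T}\big(RM'^{-1}R^T\big)^{-1}y^\nu\,\Xi_L .
\label{kappa}
\end{equation}
The $2\times2$ matrix in parentheses is invertible for generic couplings, as the choice $R\propto({\bf 1}_2\ \,0)$ shows. Equations (\ref{Y}) and (\ref{kappa}) establish (\ref{tex}). Canonical normalization of the light fields changes them by relative amounts of order $\epsilon^2$.

Since the $\Xi_F$ are invertible, (\ref{Y}) can be solved for $y^{u,d,e}$ given any Yukawa matrices. Likewise $y^\nu$ can be chosen to give any symmetric $\kappa$ of rank two. The lightest neutrino is massless at this order.

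The required couplings are of order one. As an illustration, take rounded high-scale values for $\tan\beta=10$ \cite{AM}:
\begin{gather*}
y_{u,c,t}=(3\times10^{-6},\,1.5\times10^{-3},\,0.5),\qquad
y_{d,s,b}=(5\times10^{-5},\,10^{-3},\,0.07),\\
y_{e,\mu,\tau}=(2\times10^{-5},\,4\times10^{-3},\,0.07),\qquad
|V_{us,cb,ub}|=(0.225,\,0.04,\,0.0035).
\end{gather*}
Set $\epsilon=0.05$, and choose the $\eta_F$ so that $\Xi_F=\diag\,\epsilon^F$ with
\begin{equation}
\epsilon^Q=(3\epsilon^2,\epsilon,1),\quad
\epsilon^U=\epsilon^E=(\tfrac13\epsilon^2,\epsilon,1),\quad
\epsilon^D=\epsilon\,(\tfrac13,\tfrac12,1),\quad
\epsilon^L=\epsilon\,(1,1,1).
\label{bench}
\end{equation}
With $Y_u$ and $Y_e$ diagonal and $Y_d=V\diag(y_d,y_s,y_b)$, we find
\[
y^u=\diag(0.48,0.6,0.5),\quad y^e=\diag(0.48,1.6,1.4),\quad
|y^d|=\begin{pmatrix}0.39&1.2&0.65\\ \cdot&0.78&1.1\\ \cdot&\cdot&1.4\end{pmatrix}.
\]
The entries not displayed are smaller at this point. They need not be, since generic order-one values change the masses and angles only by order-one factors.

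We turn to the scalar masses. As in Ref.~\cite{CHM}, we assume that supersymmetry breaking is flavor-neutral and is mediated above $M_f$. It can be described by giving $\theta$ dependence to the couplings and wavefunction factors. Invariance under $G$ restricts the kinetic terms of a species to $z_F\sum_a|F_a|^2+{\cal F}^\dagger{\cal Z}_F{\cal F}$, where the sum runs over the doublet or triplet and $z_F$ is a single number. Substituting for ${\cal F}$ gives (\ref{soft}) at tree level. The $\theta$ components of $\Xi_F$ have the same powers of $\epsilon$ as $\Xi_F$, because (\ref{vev}) holds on an open set of couplings. The rotation to the fermion mass basis has angles of order $\epsilon^F_a/\epsilon^F_b$ for $a<b$, and preserves the form (\ref{soft}).

The resulting bounds can be estimated in the usual way. At the point (\ref{bench}), the left- and right-handed mass insertions for kaon mixing are both about $4\times10^{-4}$. Their geometric mean is about four times that of Ref.~\cite{CHM}. The bound $1.3\times10^{-4}\,(\tilde m/500\ {\rm GeV})$ from $\epsilon_K$ \cite{Ciu} is met by squarks of a few TeV. The left-right slepton mixing is of order $Am_\mu$, about five times that of Ref.~\cite{CHM}. Rescaling all masses in the $\mu\to e\gamma$ estimate of that paper to the present limit of $1.5\times10^{-13}$ \cite{MEG} gives sleptons near 3 TeV.

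Now include every Planck-suppressed operator allowed by $G$. None of them violates (\ref{rule}), whatever its dimension and coefficient. Nucleon decay places no bound on $M_f$, and the LSP is stable.

Some operators allowed by $G$, such as $Q_aU_a\bar\phi_aH_u$, are not generated by the fields of Table~\ref{t2}, and (\ref{tex}) relies on this. At the Planck scale they contribute at most of order $\epsilon M_f/M_*$ to a Yukawa coupling. For $M_f=10^{13}$ GeV this is $2\times10^{-7}$, well below $\epsilon^4$. The corrections to the scalar masses are equally small.

Planck-suppressed operators do have one important effect. The superpotential (\ref{W}) has an accidental $U(1)$ under which $H_d$ has charge $1$, all $D$- and $E$-type fields have charge $-1$, their conjugates have charge $1$, and the flavons are neutral. It therefore generates no $\mu$ term in perturbation theory. The leading invariants that do, by the Kim--Nilles mechanism \cite{KN}, are
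\[
\frac{1}{M_*}\,(\bar\phi^i_1\bar\phi^j_2+\bar\phi^i_2\bar\phi^j_1)H_uH_d,\qquad
\frac{1}{M_*}\,(\phi^i_1K_2+\phi^i_2K_1)H_uH_d .
\]
With $\epsilon=0.05$, $\langle H_u\rangle\approx174$ GeV and $M_*=2.4\times10^{18}$ GeV, we obtain, up to order-one coefficients,
\begin{align}
m_\nu&\sim\frac{\epsilon\,\langle H_u\rangle^2}{M_f}\approx0.15\ {\rm eV}\,\Big(\frac{10^{13}\ {\rm GeV}}{M_f}\Big),\\
\mu&\sim\frac{\epsilon^3M_f^2}{M_*}\approx5\ {\rm TeV}\,\Big(\frac{M_f}{10^{13}\ {\rm GeV}}\Big)^2 .
\end{align}
Both have acceptable sizes for $M_f$ near $10^{13}$ GeV. Since the charged heavy fields are those of Ref.~\cite{CHM}, the perturbativity estimate $M_f\gtrsim3\times10^{12}$ GeV carries over, and it is now satisfied.

\section{Conclusions}

We have shown that gauging a finite flavor group requires a sixth root of the character of $\mu^2\det\kappa$. When the group has no square root of this character, anomaly cancellation supplies an unbroken matter parity. When it has no cube root, it supplies an unbroken baryon triality.

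The $S_4\times Z_3$ model realizes both cases in a renormalizable theory with one small parameter. In the $(S_3)^3$ theory the stabilizing symmetry counts representations of certain types, and some flavor invariants violate it. Here it is a gauge symmetry generated by the flavor transformations themselves. The conflict between proton decay and perturbativity disappears, the LSP can be the dark matter, and neutrino masses and the $\mu$ term are tied to one scale. An observation of proton decay or neutron oscillation would exclude the model, as would a measurably nonzero lightest neutrino mass.

Some questions remain. We have not addressed the phases of the soft terms, which electric dipole moments constrain, or the cosmological selection of the flavon vacuum. The heavy fields preserve one-loop coupling unification, but the $Z_9$ charges do not commute with $SU(5)$. Our anomaly analysis applies to the direct product $SU(3)\times SU(2)\times U(1)$, and we make no claim for its quotients.

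\appendix
\section{Flavon Vacuum}

Write $\phi,\bar\phi,\psi$ in units of $\epsilon M_f$, and $K$ in units of $\epsilon^2M_f$. The most general renormalizable flavon superpotential is
\begin{equation}
\frac{W}{(\epsilon M_f)^3}=W_0+\epsilon\,(m_KK_1K_2+K_1J_1+K_2J_2)+\epsilon^3g_K(K_1^3+K_2^3),
\end{equation}
where
\begin{align*}
W_0&=\sum_{a=1,2}\big(m_{ij}\phi^i_a\bar\phi^j_a+g_{ijk}\phi^i_a\phi^j_a\phi^k_a+\bar g_{ijk}\bar\phi^i_a\bar\phi^j_a\bar\phi^k_a\big)
+\tfrac12m'_{ij}\,\psi^i\!\cdot\psi^j+g'_{ijk}\psi^i_1\psi^j_2\psi^k_3,\\
J_1&=k_{ij}\phi^i_1\bar\phi^j_2+\tfrac12l_{ij}\sum_a\omega^a\psi^i_a\psi^j_a,\qquad
J_2=k_{ij}\phi^i_2\bar\phi^j_1+\tfrac12l_{ij}\sum_a\omega^{-a}\psi^i_a\psi^j_a .
\end{align*}
The cubic couplings $g,\bar g,g'$ are totally symmetric, and all coefficients are of order one.

Divide the $F$-term equations of $K$ by $\epsilon$. The full system is then polynomial in $\epsilon$, and at $\epsilon=0$ it reads
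\[
\partial W_0=0,\qquad K_1=-J_2/m_K,\qquad K_2=-J_1/m_K .
\]
Its Jacobian is block triangular. It is nonsingular whenever $m_K\ne0$ and the Hessian of $W_0$ is nonsingular.

Consider the point in coupling space
\[
W_0=\sum_{i,a}\Big[\phi^i_a\bar\phi^i_a-\tfrac13(\phi^i_a)^3-\tfrac13(\bar\phi^i_a)^3\Big]
+\sum_i\Big[\tfrac12\psi^i\!\cdot\psi^i-\psi^i_1\psi^i_2\psi^i_3\Big],
\]
with $m_K=2$, $k=\diag(1,-1)$, $l_{12}=l_{21}=1$ and the other $l_{ij}$ zero. A stationary point of $W_0$ is
\[
\phi^i=\bar\phi^i=(0,1),\qquad
\psi^i_a=\begin{pmatrix}1&-1&-1\\-1&1&-1\\-1&-1&1\end{pmatrix}.
\]
The Hessian splits into blocks. Their determinants are $-1$ for each $(\phi^i_1,\bar\phi^i_1)$, $3$ for each $(\phi^i_2,\bar\phi^i_2)$, and $-4$ for each $\psi^i$. Moreover $J_1=J_2=-\omega-\omega^2+1=2$, so $K_1=K_2=-1$.

By the implicit function theorem, this solution continues analytically to small $\epsilon$ and to all nearby couplings. For any such couplings, $\phi^i_1=\bar\phi^i_1=0$ at $\epsilon=0$, because $W_0$ has no term linear in these fields. They are therefore of order $\epsilon$. At our point the equation of $\bar\phi^j_1$ is
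\[
\phi^j_1-(\bar\phi^j_1)^2+\epsilon K_2\,k_{ij}\phi^i_2=0 ,
\]
which gives $(\phi^1_1,\phi^2_1)=\epsilon\,(1,-1)+{\cal O}(\epsilon^2)$. The same holds for $\bar\phi_1$. Thus (\ref{vev}) holds with
\[
\hat\Phi=\begin{pmatrix}1&1\\-1&1\end{pmatrix}+{\cal O}(\epsilon),\qquad
\det\hat\Psi=-4+{\cal O}(\epsilon).
\]
Invertibility is an open condition, so no relation among the couplings is required.

All flavons are massive, with masses of order $\epsilon M_f$ for $\phi,\bar\phi,\psi$ and $M_f$ for $K$. With the matter and Higgs fields set to zero, the remaining $F$ and $D$ terms vanish. Since $\Psi$ is invertible, no nontrivial element of $S_4$ fixes all three triplets, and $\Phi\neq0$ then breaks $Z_3$.

\section{Anomaly Cancellation}

Let $G_{\rm SM}=SU(3)\times SU(2)\times U(1)$. We use the following standard description \cite{WY,DGL}. Once the local anomalies of a group ${\cal G}$ cancel, its remaining anomalies on spin manifolds form a homomorphism $\Omega_5^{\rm Spin}(B{\cal G})\to U(1)$. This homomorphism is additive in the fermion representation, and trivial for fermions that admit an invariant mass.

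For ${\cal G}=G_{\rm SM}\times G$ the local anomalies are those of the Standard Model, and the bordism group is finite. By the transfer, its $p$-primary part is generated by backgrounds of $G_{\rm SM}\times P$, where $P$ is a Sylow $p$-subgroup of $G$. For $p\geq5$ only the Standard Model remains. We must therefore examine $p=2$ and $p=3$, and we may drop the flavons and the pairs of Table~\ref{t2}.

We need two facts about products of $SU(n)$ and $U(1)$ factors, which follow from the Atiyah--Hirzebruch spectral sequence \cite{DGL}. Their classifying spaces have torsion-free cohomology in even degrees. The only term of total degree five is then $H_4(\,\cdot\,;Z_2)$, so $\Omega_5^{\rm Spin}$ is annihilated by 2. The differentials into and out of this term are dual to $Sq^2$. For $SU(5)\times SU(3)\times U(1)$ we have $Sq^2c_2=c_3$ in each non-Abelian factor, and $c_1^2=Sq^2c_1$ in the Abelian one. Nothing survives, so this group has $\Omega_5^{\rm Spin}=0$.

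\medskip\noindent
\emph{The prime 2.} The Sylow subgroup of $\tilde S_4$ is generated by the sign changes and a lift of one transposition. On it, $z^4=1$ and ${\bf2}=1\oplus z^2$. Let ${\cal R}=\sgn\otimes{\bf3}$, which is a real representation of determinant one. The generations of $Q,U,E$ transform as $z\oplus z\oplus z^{-1}$. The fields $D,L$ transform as $z^{-1}{\cal R}$, the field $N'$ as $z{\cal R}$, and each $N_i$ as $z$. The Higgsinos admit a mass.

Embed $G_{\rm SM}$ in $SU(5)$, ${\cal R}$ in a new $SU(3)$, and $z$ in a new $U(1)$. Our fermions are then the restriction of
\[
2\,({\bf10},{\bf1})_1+({\bf10},{\bf1})_{-1}+(\bar{\bf5},{\bf3})_{-1}+({\bf1},\bar{\bf3})_5+({\bf1},{\bf1})_{-3}+({\bf1},{\bf1})_{-7}.
\]
We may add four copies of $({\bf1},\bar{\bf3})_0$, since each restricts to the real representation ${\cal R}$ and admits a mass. The local anomalies are
\[
\begin{array}{ll}
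SU(5)^3:\ 3-3=0,&SU(3)^3:\ 5-1-4=0,\\
SU(5)^2U(1):\ 3-3=0,&SU(3)^2U(1):\ -5+5=0,\\
U(1):\ 10-15+15-3-7=0,\quad&U(1)^3:\ 10-15+375-27-343=0.
\end{array}
\]
The larger group has no global anomaly, so the 2-primary anomaly vanishes.

\medskip\noindent
\emph{The prime 3.} The Sylow subgroup is $Z_3\times Z_9$. Embed it in $U(1)_A\times U(1)_x$, using the integers $x$ of Table~\ref{t1}. Take $A=0$ on singlets, $A=\pm1$ on doublets and $A=0,\pm1$ on triplets. Anomalies odd in $A$ cancel, and the $yA^2$ anomaly is $2(6-12+6-6+6)=0$. The remaining ones are
\begin{align*}
t&=\big(SU(3)^2x,\ SU(2)^2x,\ y^2x,\ yx^2,\ A^2x,\ x,\ x^3\big)\\
&=(9,\ 9,\ 378,\ 90,\ 24,\ 18,\ 162),
\end{align*}
where a fundamental representation has index one.

Table~\ref{t3} lists seven sets of fermions that admit masses invariant under $G_{\rm SM}\times Z_3\times Z_9$. They serve only as a tool in the proof, and contribute to no anomalies other than these seven.

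\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
&Fermions (charges not shown are zero)&Anomaly vector\\ \hline
$v_1$&color ${\bf3}$ with $x=9$, $\bar{\bf3}$ with $x=0$&$(9,0,0,0,0,27,2187)$\\
$v_2$&weak doublets with $x=9,\ 0$&$(0,9,0,0,0,18,1458)$\\
$v_3$&$(y,x)=(1,9),(-1,0)$&$(0,0,9,81,0,9,729)$\\
$v_4$&$(y,x)=(1,10),(-1,-1),(-1,-9),(1,0)$&$(0,0,0,18,0,0,270)$\\
$v_5$&$(A,x)=(\pm4,1),(\mp1,-1)$&$(0,0,0,0,30,0,0)$\\
$v_6$&$x=9,\ 0$&$(0,0,0,0,0,9,729)$\\
$v_7$&$x=10,\ -1,\ -9,\ 0$&$(0,0,0,0,0,0,270)$
\end{tabular}
\caption{Massive sets of fermions and their anomalies.}
\label{t3}
\end{table}

Direct addition gives
\[
5t=5v_1+5v_2+210v_3-920v_4+4v_5-225v_6+896v_7 .
\]
Five copies of our spectrum, together with massive fermions or their conjugates, thus have no local anomaly under $G_{\rm SM}\times U(1)_A\times U(1)_x$. Twice this spectrum has no global anomaly either. The anomaly of $G_{\rm SM}\times Z_3\times Z_9$ is therefore annihilated by 10, and its 3-primary part vanishes. This completes the proof that $G_{\rm SM}\times G$ is free of anomalies.

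\begin{thebibliography}{99}
\bibitem{DKL} M. Dine, R. Leigh and A. Kagan, Phys. Rev. D 48 (1993) 4269; R. Barbieri, G. Dvali and L. J. Hall, Phys. Lett. B 377 (1996) 76.
\bibitem{CHM} C. D. Carone, L. J. Hall and H. Murayama, hep-ph/9602364.
\bibitem{FN} C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B 147 (1979) 277.
\bibitem{BK} K. S. Babu and J. Kubo, hep-ph/0411226.
\bibitem{MPV} S. Morisi, E. Peinado and A. Vicente, arXiv:1212.4145.
\bibitem{CGH} C. Cs\'aki, Y. Grossman and B. Heidenreich, arXiv:1111.1239.
\bibitem{CRT} M.-C. Chen, M. Ratz and A. Trautner, arXiv:1306.5112.
\bibitem{KNOTY} T. Kobayashi et al., arXiv:2207.14014.
\bibitem{DLMT} H. K. Dreiner, C. Luhn, H. Murayama and M. Thormeier, hep-ph/0610026 and arXiv:0708.0989. For $R$ parity from an Abelian discrete flavor group see K. S. Babu, I. Gogoladze and K. Wang, hep-ph/0212245.
\bibitem{LLM} H.-S. Lee, C. Luhn and K. T. Matchev, arXiv:0712.3505.
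\bibitem{DGT} J. Davighi, A. Greljo and A. E. Thomsen, arXiv:2202.05275.
\bibitem{DGP} A. Delgado and S. Koren, arXiv:2605.30413; J. Davighi, A. Greljo and X. Ponce D\'iaz, arXiv:2609.01712.
\bibitem{IR} L. E. Ib\'a\~nez and G. G. Ross, Phys. Lett. B 260 (1991) 291; Nucl. Phys. B 368 (1992) 3.
\bibitem{DLT} H. K. Dreiner, C. Luhn and M. Thormeier, hep-ph/0512163.
\bibitem{Araki} T. Araki et al., arXiv:0805.0207.
\bibitem{S4} H. Ishimori, Y. Shimizu and M. Tanimoto, arXiv:0812.5031; C. Hagedorn, S. F. King and C. Luhn, arXiv:1003.4249.
\bibitem{HM} K. S. Babu and S. M. Barr, hep-ph/9511446; N. Haba and H. Murayama, hep-ph/0009174.
\bibitem{AM} S. Antusch and V. Maurer, arXiv:1306.6879.
\bibitem{Ciu} M. Ciuchini et al., hep-ph/9808328.
\bibitem{MEG} MEG II Collaboration, arXiv:2504.15711.
\bibitem{KN} J. E. Kim and H. P. Nilles, Phys. Lett. B 138 (1984) 150.
\bibitem{WY} I. Garc\'ia-Etxebarria and M. Montero, arXiv:1808.00009; E. Witten and K. Yonekura, arXiv:1909.08775.
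\bibitem{DGL} J. Davighi, B. Gripaios and N. Lohitsiri, arXiv:1910.11277 and arXiv:2207.10700.
\end{thebibliography}

\end{document}
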